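\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{float,algpseudocode}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Chain}{\textnormal{\textsc{Chain}}}
\newcommand{\Nest}{\textnormal{\textsc{Nest}}}
\title{Randomized $k$-Component Dynamization\\under Subadditive Build Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-component dynamization, the online problem behind merge
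compaction in log-structured storage. Items arrive in batches and must be
kept in at most $k$ static components, each paid for when it is built. The
optimal deterministic competitive ratio is $k$, and Mathieu, Staelin,
Young, and Yousefi asked whether randomization achieves $o(k)$. We prove
that the randomized ratio against an oblivious adversary is
$\Theta(\log k)$. The upper bound holds in the general model of subadditive
build costs, which allows updates, deletions, and expiration. It rounds a
deterministic process of virtual heights with one random threshold per
level. For fixed item weights we also find the exact optimal coefficient of
the offline optimum when an additive multiple of the inserted weight is
allowed. This coefficient is $R_k=\ln k+\ln\ln k+o(1)$, where $R_1=1$ and
$R_{k+1}=R_k/(1-e^{-R_k})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A log-structured store keeps its data in immutable files, called
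components. A query may have to inspect every component, so their number is
capped by a parameter $k$, and new data eventually force old data to be
rewritten. In \emph{$k$-component dynamization}, a batch of items arrives
at each step $t$, and the algorithm chooses a cover $\mathcal C_t$ of all
items so far by at most $k$ sets. It pays
\[
   \sum_{S\in\mathcal C_t\setminus\mathcal C_{t-1}} w_t(S)
\]
for the new sets. In the basic model $w_t(S)$ is the sum of fixed item
weights. In the general model it is only subadditive and may decrease with
$t$, because a rebuild discards overwritten and expired records.

How much can a merge policy gain from randomization? For fixed weights,
Mathieu, Staelin, Young, and Yousefi~\cite{msyy} proved that the optimal
deterministic ratio is $k$, and asked whether there is an
$o(k)$-competitive randomized algorithm. Mathieu, Rajaraman, Young, and
Yousefi~\cite{mryy} extended the ratio $k$ to the general model. We know of
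no earlier randomized guarantee below $k$ in either model. We show that the
optimal randomized ratio is $\Theta(\log k)$ in both.

Our starting point is the height algorithm of Lu, Ren, and Liu~\cite{lrl}
for online covering with maximum delay. That algorithm runs a virtual
process that ignores the random seed, bounds the active time of this
process by the optimum using subadditivity, and buys when a height crosses
a threshold sampled once. We carry this design from a single queue to a
stack of $k$ interacting levels. Section~\ref{sec:relation} describes what
has to change.

\subsection{Results and scope}

For fixed weights, let $W$ be the total weight of the inserted items. Every
solution pays at least $W$, and its cost divided by $W$ is its \emph{write
amplification}. Define
\begin{equation}
  R_1=1,\qquad R_{j+1}=\frac{R_j}{1-e^{-R_j}}.
  \label{eq:R}
\end{equation}
Thus $R_2=e/(e-1)$, $R_3\approx1.99$, $R_5\approx2.56$, and
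$R_{10}\approx3.40$.

\begin{theorem}[Main result]
\label{thm:intro}
The following hold for every $k\ge1$ against an oblivious adversary.
\begin{enumerate}
\item[(i)] For general build costs, a randomized online algorithm satisfies
\[
  \E[\ALG]\le\bigl(80\ln(k+1)+20\lceil\log_2k\rceil+42\bigr)\OPT.
\]
\item[(ii)] For fixed weights, a randomized online algorithm satisfies
$\E[\ALG]\le R_k\OPT+(k-R_k)W$.
\item[(iii)] If $R<R_k$, then no randomized online algorithm satisfies
$\E[\ALG]\le R\OPT+\beta(W+1)$ on all fixed-weight inputs, whatever the
constant $\beta$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) give the competitive ratio $\Theta(\log k)$ for all
four variants defined in~\cite{mryy}, which are listed in
Table~\ref{tab:results}. Parts (ii) and (iii) show that $R_k$ is the exact
limiting ratio for fixed weights as the optimal write amplification grows.

\begin{table}[ht]
\centering\small
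\begin{tabular}{@{}lccc@{}}
\toprule
Build costs & Deterministic~\cite{msyy,mryy} & Randomized, lower
 & Randomized, upper\\
\midrule
Fixed weights & $k$ & $R_k$ & $O(\log k)$, and $R_k^{\,*}$\\
Decreasing weights & $k$ & $R_k$ & $O(\log k)$\\
Log-structured merge (LSM) & $k$ & $R_k$ & $O(\log k)$\\
General subadditive & $k$ & $R_k$ & $O(\log k)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios, with $R_k=\ln k+\ln\ln k+o(1)$. The starred
bound has the additive term $(k-R_k)W$. The other upper bounds have no
additive term.}
\label{tab:results}
\end{table}

The constants in (i) are not optimized, and that bound falls below $k$ only
for $k$ near $800$ and above. The bound in (ii) never exceeds $k\OPT$,
since $R_k\le k$ and $W\le\OPT$. We do not determine the exact ratio when no
additive term is allowed.

\subsection{Algorithms and analysis}

The general algorithm arranges its components in $k$ levels. Its virtual
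process has one counter for each level and each power-of-two cost scale.
The height of a batch on a counter is the amount by which that counter has
grown since the batch arrived. At each step the process looks for a
\emph{chain} of $k$ increasing scales, one per level, along which the
heights are still below one. While a chain exists, its $k$ counters grow
exponentially. Once no chain exists, the actual cover has room for the new
batch under every random seed.

Two facts give the logarithmic ratio. First, a chain always identifies an
offline component that pays for the current instant, so the total virtual
time is $O(\OPT)$. Second, each counter grows in proportion to $1/k$ plus
the probability that it has recently crossed its threshold. When such a
crossing causes a merge, all lower levels of the chain become free of
charge for that seed. The corresponding events are therefore disjoint, and
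the $k$ counters together cost $O(\log k)$ per unit of virtual time.

For fixed weights, a quadrangle inequality for the offline optimum lets us
treat the levels one at a time without losing constant factors. Each level
then contributes one application of~\eqref{eq:R}. The lower bound produces
the same recurrence from nested blocks of memoryless length.

\subsection{Related work}

Bentley and Saxe~\cite{bs} introduced the $k$-binomial transform for
uniform insertions. Dynamization of this kind underlies the
LSM-tree~\cite{oneil}. Competitive analysis for nonuniform insertions is due
to~\cite{msyy,mryy}. From those papers we take the recursion on the number
of components in Section~\ref{sec:fixed} and the well-separated weights in
Section~\ref{sec:lower}. Wang, Lu, and Chen~\cite{wlc} recently studied
worst-case write--read products for merge stacks, a different measure from
the competitive ratio.

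The case $k=2$ resembles dynamic TCP acknowledgment~\cite{mryy}, for which
Karlin, Kenyon, and Randall~\cite{kkr} obtained the ratio $e/(e-1)$. Our
counters use the multiplicative update and the periodic rounding from the
primal--dual acknowledgment algorithm of Buchbinder, Jain, and
Naor~\cite{bjn}. Treating a subproblem's competitive ratio as a multiplier
on rent is the method of unfair task systems~\cite{bkrs,seiden}. The
induction in Lemma~\ref{lem:qi} follows Yao~\cite{yao}.

Meyerson~\cite{meyerson} proved a similar gap, $\Theta(K)$ against
$\Theta(\log K)$, for the parking permit problem with $K$ permit types.
The sequence~\eqref{eq:R} appears in the work of Coester and
Turoczy~\cite{ct}, who prove that it is a randomized lower bound for that
problem. Part (iii) establishes the same bound for dynamization, by
embedding nested permit-like decisions in a sequence of insertions. The
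permit upper bounds do not apply directly here, because the price of a merge
depends on the algorithm's own earlier merges.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:offline}
collects the facts we need about offline solutions.
Sections~\ref{sec:general}, \ref{sec:fixed}, and~\ref{sec:lower} prove the
three parts of Theorem~\ref{thm:intro}. Section~\ref{sec:relation} compares
the construction with that of~\cite{lrl}.

\section{Covers and Build Costs}
\label{sec:model}

\subsection{Dynamization model}

We use the general model of~\cite{mryy}. The input is a sequence of disjoint
finite batches $I_1,\ldots,I_n$. Write $B_{i:t}=I_i\cup\cdots\cup I_t$,
$U_t=B_{1:t}$, and $U_0=\varnothing$. Step $t$ reveals $I_t$ and a function
$w_t:2^{U_t}\to\mathbb R_{\ge0}$. For all $i\le t$ and $S,S'\subseteq U_t$,
\begin{align}
 w_t(S\cup S')&\le w_t(S)+w_t(S'),\tag{R1}\\
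 w_t(S\setminus U_i)&\le w_t(S)\quad\text{if }S\ne U_t,\tag{R2}\\
 w_t(S)&\le w_i(S)\quad\text{if }S\subseteq U_i.\tag{R3}
\end{align}
The exception in (R2) allows a full merge to be cheaper than a partial one.
The other three variants in Table~\ref{tab:results} are special cases in
which (R2) holds without the exception, and each contains the fixed-weight
variant.

A solution chooses a family $\mathcal C_t$ of at most $k$ sets with union
$U_t$ at each step, starting from $\mathcal C_0=\varnothing$. It pays
$w_t(S)$ for each $S\in\mathcal C_t\setminus\mathcal C_{t-1}$. The sets may
overlap and need not consist of consecutive batches. A solution is
\emph{newest-first} if each step merges the new batch with some number,
possibly zero, of the newest components.

We assume that every batch is nonempty. This loses nothing: our algorithms
can ignore empty steps, and by (R3) an offline solution can postpone any
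work from an empty step to the next nonempty one.

\subsection{Suffix costs and competitive guarantees}

For $i\le t$, define the \emph{suffix cost}
\[
   c(i,t)=\min\{w_t(B_{i:t}),\,w_t(U_t)\}.
\]
To \emph{rebuild from $i$} at step $t$ means to build the cheaper of
$B_{i:t}$ and $U_t$, preferring $B_{i:t}$ in a tie. This costs $c(i,t)$ and
covers $B_{i:t}$.

\begin{lemma}[Suffix costs]
\label{lem:suffix}
\leavevmode
\begin{enumerate}
\item[(a)] $c(i,t)$ is nonincreasing in $i$.
\item[(b)] $c(i,t)\le c(i,b)+c(b+1,t)$ for $i\le b<t$.
\item[(c)] If $S_1,\ldots,S_q\subseteq U_t$ cover $B_{i:t}$, then
$c(i,t)\le\sum_p w_t(S_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $c(1,t)=w_t(U_t)$ is the largest suffix cost. For $i\ge2$ we have
$B_{i:t}\ne U_t$, so (R2) gives the rest of (a).

For (b), note that $U_b\ne U_t$. Hence
$w_t(B_{i:b})\le w_t(U_b)\le w_b(U_b)$ by (R2) and (R3). Also
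$w_t(B_{i:b})\le w_b(B_{i:b})$, so $w_t(B_{i:b})\le c(i,b)$. If
$c(b+1,t)=w_t(U_t)$, then (b) is immediate. Otherwise apply (R1) to
$B_{i:b}\cup B_{b+1:t}$.

Part (c) is immediate if some $S_p$ equals $U_t$. Otherwise apply (R1) and
(R2) to $B_{i:t}=\bigcup_p(S_p\setminus U_{i-1})$.
\end{proof}

An online algorithm knows neither $n$ nor future batches and cost
functions. The adversary is oblivious, so the whole input is fixed before
the random choices are made. We write $\OPT$ for the minimum cost of a
solution. An algorithm is \emph{strictly $R$-competitive} if
$\E[\ALG]\le R\OPT$ on every input.

\section{Offline Structure}
\label{sec:offline}

\subsection{General build costs}

Fix an optimal solution. A \emph{build} is a set $S$ together with a
maximal run of consecutive steps during which $S$ belongs to the cover. The
build is \emph{live} during that run and \emph{born} at its first step $b$.
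Its \emph{price} is $w_b(S)$, so the prices sum to $\OPT$. We use two facts
repeatedly.
\begin{itemize}
\item A build that meets $B_{i:t}$ was born at step $i$ or later.
\item If some builds live at $t$ cover $B_{i:t}$, then their prices sum to
at least $c(i,t)$. This follows from (R3) and Lemma~\ref{lem:suffix}(c).
\end{itemize}
Taking $i=t$ gives
\begin{equation}
   \sum_{t=1}^n c(t,t)\le\OPT.
   \label{eq:singletons}
\end{equation}
A \emph{scale} is a number $2^r$ with $r\in\mathbb Z$.

\begin{lemma}[Disjoint windows]
\label{lem:windows}
For each scale $\rho$, let $\mathcal W_\rho$ be a family of pairwise
disjoint intervals of steps $[a,t]$, each with $c(a,t)\ge\rho$. Then
\[
  \sum_\rho\rho\,|\mathcal W_\rho|\le\bigl(4+2\lceil\log_2k\rceil\bigr)\OPT.
\]
\end{lemma}

\begin{proof}
Fix $[a,t]\in\mathcal W_\rho$. The builds that are live at $t$ and born in
$[a,t]$ cover $B_{a:t}$, so their prices sum to at least $\rho$. There are
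at most $k$ of them. Hence those of price $\pi\ge\rho/(2k)$ have total
price at least $\rho/2$. Charge $\min\{2\pi,\rho\}$ to each of the latter.
These charges sum to at least $\rho$.

By disjointness, a build of price $\pi$ is charged at most once per scale,
and only at scales $\rho\le2k\pi$. The scales $\rho\le2\pi$ contribute at
most $4\pi$. At most $\lceil\log_2k\rceil$ scales lie in $(2\pi,2k\pi]$,
and each contributes at most $2\pi$.
\end{proof}

Let $H_\rho(t)$ be the set of builds that are live at step $t$ and have
price at least $\rho/2$.

\begin{lemma}[Rank certificate]
\label{lem:rank}
Let $\rho_1<\cdots<\rho_k$ be scales. Let $m_0=t$, and let
$m_1,\ldots,m_k\le t$ satisfy $c(m_j,t)\ge\rho_j$. Then there is a
$j\in\{1,\ldots,k\}$ such that $|H_{\rho_j}(t)|=k+1-j$ and some member of
$H_{\rho_j}(t)$ was born at step $m_{j-1}$ or later.
\end{lemma}

\begin{proof}
List the prices of the builds live at $t$ as $\pi_1\le\cdots\le\pi_k$,
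padding with empty builds of price zero. If $\pi_q<\rho_q/2$ for every $q$,
then the prices sum to less than $\rho_k\le c(m_k,t)$, which is impossible.
Let $j$ be the least index with $\pi_j\ge\rho_j/2$. For $q<j$ we have
$\pi_q<\rho_q/2<\rho_j/2$. Thus $H_{\rho_j}(t)$ consists of the builds
numbered $j,\ldots,k$.

The first $j-1$ builds do not cover $B_{m_{j-1}:t}$. For $j=1$ this holds
because $I_t\ne\varnothing$. For $j\ge2$ it holds because their prices sum
to less than $\rho_{j-1}\le c(m_{j-1},t)$. Some member of $H_{\rho_j}(t)$
therefore meets $B_{m_{j-1}:t}$.
\end{proof}

\subsection{Fixed weights}

This subsection is used only in Section~\ref{sec:fixed}. Let $v(a,b]$ be
the total weight of batches $a+1,\ldots,b$. The \emph{overhead} of a
solution is its cost minus the total weight of its input. A step that
merges batches $a+1,\ldots,t$ contributes overhead $v(a,t-1]$.

Let $F_j(a,b)$ be the minimum overhead of a newest-first solution for
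batches $a+1,\ldots,b$ with at most $j$ components. Then $F_j(a,a)=0$,
$F_j\le F_{j-1}$, and $F_1(a,b)=\sum_{t=a+1}^bv(a,t-1]$. For $j\ge2$ and
$a<b$, splitting at the last full merge gives
\begin{equation}
 F_j(a,b)=\min_{a<u\le b}\bigl\{F_j(a,u-1)+v(a,u-1]+F_{j-1}(u,b)\bigr\}.
 \label{eq:dp}
\end{equation}
We use one external result, the offline structure theorem of~\cite{mryy}:
\emph{every fixed-weight instance of $k$-component dynamization has an
optimal solution that is newest-first.} It gives
\begin{equation}
   \OPT=W+F_k(0,n).
   \label{eq:optfixed}
\end{equation}

\begin{lemma}[Quadrangle inequality]
\label{lem:qi}
For every $j\ge1$ and $a\le a'\le b\le b'$,
\[
  F_j(a,b)+F_j(a',b')\le F_j(a,b')+F_j(a',b).
\]
\end{lemma}

\begin{proof}
For $j=1$, compare $v(a',t-1]\le v(a,t-1]$ for $b<t\le b'$. For $j\ge2$ we
use induction on $j$ and then on $b'-a$. We may assume $a<a'$ and $b<b'$.
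Let $u$ attain the minimum in~\eqref{eq:dp} for $(a,b')$.

Suppose first that $a'=b$. If $u\le b$, use $u$ in~\eqref{eq:dp} for
$(a,b)$, bound $F_j(b,b')$ by $F_{j-1}(b,b')$, and apply the inequality for
$F_{j-1}$ to $u\le b\le b\le b'$. If $u>b$, use $u$ for $(b,b')$, note that
$v(b,u-1]\le v(a,u-1]$, and apply the inequality for $F_j$ to
$a\le b\le b\le u-1$.

Now suppose that $a'<b$, and let $u'$ attain the minimum for $(a',b)$. If
$u\le u'$, use $u$ for $(a,b)$ and $u'$ for $(a',b')$. The claim reduces to
the inequality for $F_{j-1}$ on $u\le u'\le b\le b'$. If $u>u'$, use $u'$
for $(a,b)$ and $u$ for $(a',b')$. Since
\[
  v(a,u'-1]+v(a',u-1]=v(a,u-1]+v(a',u'-1],
\]
the claim reduces to the inequality for $F_j$ on
$a\le a'\le u'-1\le u-1$.
\end{proof}

\section{A Randomized Algorithm for Subadditive Costs}
\label{sec:general}

Fix an input satisfying (R1)--(R3). We first define a deterministic virtual
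process and the merges that random thresholds derive from it. We then show
that the process runs for time at most $8\OPT$. Finally, we bound the
expected cost of the merges.

\subsection{Grades, heights, and threshold crossings}

\paragraph{Grades.}
At step $t$, every index $i\le t$ has a \emph{grade} $g_t(i)$, which
approximates $c(i,t)$, and a \emph{last renewal} $b_t(i)$. Index $t$ has an
\emph{initial} renewal at step $t$. For $i<t$, put $b=b_{t-1}(i)$ and
$\rho=g_{t-1}(i)$. Index $i$ has
\begin{itemize}
\item a \emph{growth} renewal at step $t$ if $c(b+1,t)\ge\rho$;
\item a \emph{decay} renewal at step $t$ if $c(b+1,t)<\rho$ and
$c(i,t)<\rho$.
\end{itemize}
At a renewal of any kind, set $b_t(i)=t$ and let $g_t(i)$ be the scale with
$2g_t(i)\le c(i,t)<4g_t(i)$, or zero if $c(i,t)=0$. Without a renewal, both
values are unchanged. These rules and Lemma~\ref{lem:suffix}(b) give
\begin{gather}
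  g_t(i)\le c(i,t)\le5g_t(i),\label{eq:grade}\\
  c(b_t(i)+1,t)<g_t(i)\qquad\text{if }b_t(i)<t.\label{eq:tail}
\end{gather}

\paragraph{The virtual process.}
For each level $j\in\{1,\ldots,k\}$ and each scale $\rho$, keep a
nondecreasing counter $X_{j,\rho}$, initially zero. The \emph{height}
$h_{j,\rho}(m)$ is the increase of $X_{j,\rho}$ since the beginning of step
$m$. It is nonincreasing in $m$.

At any moment of step $t$, define the \emph{chain} as follows. Put $m_0=t$
and $\rho_0=0$. For $j=1,\ldots,k$ in turn, let
\begin{align}
 \rho_j&=\min\bigl\{\rho\in\{g_t(1),\ldots,g_t(t)\}:\
      \rho>\rho_{j-1},\ h_{j,\rho}(m_{j-1})<1\bigr\},\label{eq:chain}\\
 m_j&=\max\{i\le t:\ g_t(i)\ge\rho_j\}.\notag
\end{align}
If the set in~\eqref{eq:chain} is empty, put $\rho_j=\infty$ and stop. In
that case the chain \emph{breaks at $j$}. By~\eqref{eq:grade}, every $m_j$
that is defined satisfies
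\begin{equation}
   c(m_j,t)\ge\rho_j.
   \label{eq:marks}
\end{equation}
While the chain is unbroken, virtual time $\tau$ advances, and for every
$j$ the counter $X_{j,\rho_j}$ rises at speed
\begin{equation}
  \frac{dX_{j,\rho_j}}{d\tau}=\frac{\Lambda\,(x_j+1/k)}{\rho_j},
  \qquad x_j=h_{j,\rho_j}(m_{j-1}),\qquad\Lambda=\ln(k+1).
  \label{eq:speed}
\end{equation}
The other counters stay fixed. The chain is recomputed whenever some $x_j$
reaches one, and the step ends as soon as the chain breaks.
Section~\ref{sec:execution} shows that this happens in finite time. Let $L$
be the total virtual time over all steps.

\paragraph{The actual merges.}
Sample $\Theta_1,\ldots,\Theta_k$ once, independently and uniformly from
$(0,1]$. Counter $X_{j,\rho}$ \emph{rings} when it rises to a value in
$\Theta_j+\mathbb Z$. If it increases by $x$ over a given interval, it
rings $x$ times in expectation. It rings at least once with probability $x$
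if $x<1$, and for every $\Theta_j$ if $x\ge1$.

Level $k$ holds the oldest batches. For $0\le j\le k$, the \emph{start}
$s_j(t)$ is one plus the last step before $t$ at which a level higher than
$j$ fired, or $1$ if there is no such step. Level $j\ge1$ \emph{fires} in
step $t$ in two situations:
\begin{itemize}
\item at the beginning of the step, if index $s_j(t)$ renews at $t$;
\item whenever the counter $X_{j,\rho}$ with $\rho=g_t(s_j(t))$ rings.
\end{itemize}
At the end of the step, the highest level $J$ that fired rebuilds from
$s_J(t)$, and the lower levels are emptied.

\begin{algorithm}[htbp]
\caption{\Chain}
\begin{algorithmic}[1]
\State Sample $\Theta_1,\ldots,\Theta_k$ and set all counters to zero.
\For{each step $t$}
  \State Update $g_t(i)$ and $b_t(i)$ for all $i\le t$.
  \State Raise the counters by~\eqref{eq:speed} until the chain breaks.
  \State Let $J$ be the highest level that fired in this step.
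  \State Rebuild from $s_J(t)$ at level $J$, discarding the old components
  of levels $1,\ldots,J$.
\EndFor
\end{algorithmic}
\end{algorithm}

To compare the merges with the chain, fix a moment of step $t$. Let
$\tilde s_j=t+1$ if a level higher than $j$ has already fired in this step,
and let $\tilde s_j=s_j(t)$ otherwise. Then
$\tilde s_{j-1}\ge\tilde s_j$. By downward induction on $j$, the value
$\tilde s_j$ depends only on the input and $\Theta_{j+1},\ldots,\Theta_k$.

\begin{lemma}[Propagation]
\label{lem:propagation}
Fix a moment of step $t$ and a level $j\ge1$ for which $m_{j-1}$ is
defined. Then $\tilde s_{j-1}>m_{j-1}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\tilde s_j=t+1$.
\item[(b)] $\tilde s_j\le t$ and $g_t(\tilde s_j)<\rho_j$.
\item[(c)] $\tilde s_j\le t$, $g_t(\tilde s_j)=\rho_j$, and $X_{j,\rho_j}$
has rung since the beginning of step $m_{j-1}$.
\end{enumerate}
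In particular, if $m_j$ is defined and $\tilde s_j>m_j$, then
$\tilde s_q>m_q$ for all $0\le q\le j$.
\end{lemma}

\begin{proof}
Case (a) is immediate. In the other cases put $i=\tilde s_j$, $m=m_{j-1}$,
$b=b_t(i)$, and $\rho=g_t(i)$. It suffices to show that level $j$ has fired
at step $m$ or later. No higher level fired in steps $i,\ldots,t-1$, so
level $j$ has had start $i$ at all steps $i,\ldots,t$. In particular it
fired at step $b$, and we are done if $b\ge m$.

Suppose $b<m$. The grade of $i$ has then been $\rho$ throughout steps
$m,\ldots,t$. Hence any ring of $X_{j,\rho}$ since the beginning of step
$m$ fired level $j$. This settles (c). In case (b), we use~\eqref{eq:tail},
Lemma~\ref{lem:suffix}(a), and~\eqref{eq:marks} to get
\[
   \rho>c(b+1,t)\ge c(m,t)\ge\rho_{j-1}.
\]
Since $\rho<\rho_j$, minimality in~\eqref{eq:chain} forces
$h_{j,\rho}(m)\ge1$. The counter has therefore rung.

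Finally, $\tilde s_j>m_j$ implies (a) or (b) by the definition of $m_j$.
The last assertion follows by iteration.
\end{proof}

\begin{lemma}[Feasibility]
\label{lem:feasible}
For every choice of thresholds, some level fires in each step, and \Chain\
maintains a cover by at most $k$ sets.
\end{lemma}

\begin{proof}
At the end of step $t$ the chain breaks at some $j$. As $\rho_j=\infty$,
case (a) or (b) of Lemma~\ref{lem:propagation} applies. Thus
$\tilde s_{j-1}>m_{j-1}$, and then $\tilde s_0>m_0=t$. This means that some
level has fired.

If $J$ is the highest such level, then $s_j(t+1)=s_j(t)$ for $j\ge J$, and
$s_j(t+1)=t+1$ for $j<J$. By induction on $t$, after step $t$ level $j$
covers batches $s_j(t+1),\ldots,s_{j-1}(t+1)-1$. These ranges partition
$\{1,\ldots,t\}$.
\end{proof}

If (R2) holds without its exception, every rebuild produces exactly
$B_{s_J(t):t}$, and \Chain\ is newest-first.

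\subsection{Charging virtual time to the optimum}

\begin{lemma}[Virtual-time certificate]
\label{lem:time}
The total virtual time satisfies $L\le8\OPT$.
\end{lemma}

\begin{proof}
A \emph{$\rho$-period} is a maximal run of consecutive steps during which
$H_\rho(t)$ is one fixed nonempty set. Consider an instant of step $t$ at
which the chain is unbroken. By~\eqref{eq:marks}, Lemma~\ref{lem:rank}
applies and supplies a level $j$. Charge the instant to the $\rho_j$-period
containing $t$.

Fix a $\rho$-period with set $H$, and let $b$ be the latest birth step of a
member of $H$. All instants charged to this period have the same level
$j=k+1-|H|$, and they satisfy $\rho_j=\rho$ and $m_{j-1}\le b$. The height
$y=h_{j,\rho}(b)$ is defined and nondecreasing throughout the period. At a
charged instant, $0\le y\le x_j<1$, so~\eqref{eq:speed} gives
\[
  \frac{d}{d\tau}\ln(y+1/k)\ge\frac\Lambda\rho.
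\]
As $y$ goes from $0$ to $1$, this logarithm increases by $\Lambda$. The
period is therefore charged at most $\rho$ units of time.

Each $\rho$-period begins when a build of price at least $\rho/2$ is born or
discarded. A build of price $\pi$ thus accounts for at most two periods at
each scale $\rho\le2\pi$. Their total charge is at most
$\sum_{\rho\le2\pi}2\rho\le8\pi$. Summing over builds proves the lemma.
\end{proof}

The exact cardinality in Lemma~\ref{lem:rank} is what keeps the level fixed
during a period. If the level could vary, one build might be charged by $k$
counters at the same scale.

\subsection{Expected cost}

Let $J$ be the highest level that fires in step $t$, and let $i=s_J(t)$.
The step costs $c(i,t)$. Call it a \emph{renewal step} if $i$ renews at
$t$, and a \emph{ring step} otherwise.

\begin{lemma}[Ring steps]
\label{lem:ring}
The expected total cost of the ring steps is at most $10\Lambda L$.
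\end{lemma}

\begin{proof}
At an instant of step $t$ with unbroken chain, let $A_j$ be the event that
$\tilde s_j\le t$ and $g_t(\tilde s_j)=\rho_j$. Almost surely no counter
rings at one of the finitely many instants at which the chain changes. In a
ring step, $X_{J,\rho_J}$ then rings at an instant at which $A_J$ holds,
and the step costs at most $5\rho_J$ by~\eqref{eq:grade}. It suffices to
charge $5\rho_j$ for every ring of $X_{j,\rho_j}$ that occurs while $A_j$
holds.

Condition on $\Theta_{j+1},\ldots,\Theta_k$. This fixes the instants at
which $A_j$ holds, while $\Theta_j$ remains uniform. The expected number of
rings over those instants equals the increase of the counter.
By~\eqref{eq:speed}, the expected total charge is
\begin{equation}
  5\Lambda\int_0^L\sum_{j=1}^k\Prob(A_j)\,(x_j+1/k)\,d\tau.
  \label{eq:rate}
\end{equation}

Fix an instant, and let $E_j$ be the event that $X_{j,\rho_j}$ has rung
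since the beginning of step $m_{j-1}$. This event depends only on
$\Theta_j$ and has probability $x_j$. Hence
$\Prob(A_j\cap E_j)=\Prob(A_j)x_j$. On $A_j\cap E_j$,
Lemma~\ref{lem:propagation} gives $\tilde s_q>m_q$ for every $q<j$. On the
other hand, $A_q$ implies $\tilde s_q\le m_q$ by the definition of $m_q$.
The events $A_j\cap E_j$ are therefore pairwise disjoint, and
\[
  \sum_{j=1}^k\Prob(A_j)x_j\le1.
\]
Thus the integrand in~\eqref{eq:rate} is at most $2$.
\end{proof}

\begin{lemma}[Renewal steps]
\label{lem:renewal}
For every choice of thresholds, the total cost $K$ of the renewal steps is
at most $(42+20\lceil\log_2k\rceil)\OPT$.
\end{lemma}

\begin{proof}
Consider a renewal step $t$ with level $J$ and start $i$. If the renewal is
initial, the step costs $c(t,t)$. Otherwise put $b=b_{t-1}(i)$ and
$\rho=g_{t-1}(i)$. No level higher than $J$ fired in steps $i,\ldots,t-1$.
Hence step $b$ was also a renewal step with level $J$ and start $i$, and it
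cost $c(i,b)\ge2\rho$. Call $b$ the \emph{predecessor} of $t$. Different
steps have different predecessors, because $b$ determines $i$, and $t$ is
the next renewal of $i$.

A decay step costs less than $\rho$, which is at most half the cost of its
predecessor. The decay steps thus cost at most $K/2$ in total. By
Lemma~\ref{lem:suffix}(b) and~\eqref{eq:grade}, a growth step costs
\[
   c(i,t)\le c(i,t-1)+c(t,t)\le5\rho+c(t,t).
\]
If $\rho>0$, put the interval $[b+1,t]$ of this growth step into
$\mathcal W_\rho$. It satisfies $c(b+1,t)\ge\rho$.

We claim that the intervals placed in $\mathcal W_\rho$ are disjoint.
Otherwise there are two growth steps $t,t'$ with the same $\rho$ whose
predecessors satisfy $b<b'<t$. Let $J'$ and $i'$ be the level and start of
step $b'$. No level higher than $J$ fired at $b'$. Also $J'\ne J$, since
$b'$ is a renewal step and $i$ does not renew at $b'$. Thus $J'<J$. Level
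$J$ fired at step $b$, so $i'\ge b+1$. Lemma~\ref{lem:suffix}(a)
and~\eqref{eq:tail}, the latter for index $i$ at step $b'$, now give the
contradiction
\[
   2\rho\le c(i',b')\le c(b+1,b')<\rho.
\]

By~\eqref{eq:singletons} and Lemma~\ref{lem:windows}, we conclude that
\[
  K\le K/2+\OPT+5\bigl(4+2\lceil\log_2k\rceil\bigr)\OPT.\qedhere
\]
\end{proof}

\begin{theorem}[General upper bound]
\label{thm:general}
Under (R1)--(R3), \Chain\ is strictly
$\bigl(80\ln(k+1)+20\lceil\log_2k\rceil+42\bigr)$-competitive against an
oblivious adversary.
\end{theorem}

\begin{proof}
Feasibility is Lemma~\ref{lem:feasible}. Add the bounds of
Lemmas~\ref{lem:ring} and~\ref{lem:renewal}, and use $L\le8\OPT$.
\end{proof}

\subsection{Termination and computation}
\label{sec:execution}

Within step $t$, the chain stays fixed until some $x_j$ reaches one.
By~\eqref{eq:speed}, this takes virtual time at most $\rho_1$. The triple
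$(j,\rho_j,m_{j-1})$ then never appears in a chain again, since heights do
not decrease. At most $kt^2$ triples are available in step $t$, so the step
ends after at most that many changes.

Step $t$ evaluates $w_t$ only on the $t$ suffixes $B_{i:t}$. Its remaining
work is a polynomial number of comparisons, floors, arithmetic operations,
logarithms, and exponentials. As in~\cite{lrl}, we assume exact real
arithmetic and continuous thresholds.

\section{The Optimal Coefficient for Fixed Weights}
\label{sec:fixed}

We define a newest-first algorithm $\Nest_j$ that uses at most $j$
components. Algorithm $\Nest_1$ merges everything at every step. For
$j\ge2$, algorithm $\Nest_j$ performs a full merge at each step of a random
set $Z$. On each maximal run of steps outside $Z$, it leaves its oldest
component alone and passes the batches to a fresh, independent copy of
$\Nest_{j-1}$. It remains to choose $Z$ online.

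For $u<t$ let $\lambda(u,t)=F_{j-1}(u,t)-F_{j-1}(u,t-1)$, and let
$\lambda(t,t)=0$. Define
\[
  d(m,t)=\lambda(m-1,t)-\lambda(m,t)\qquad(1\le m\le t).
\]
These values are known at step $t$. They are nonnegative by
Lemma~\ref{lem:qi} when $m<t$, and $d(t,t)=0$. For any $Z$, let $D(Z)$ be
the sum of $F_{j-1}(a,b)$ over the maximal runs $a+1,\ldots,b$ of steps
outside $Z$. If $u$ is the last element of $Z\cup\{0\}$ not exceeding $t$,
then step $t$ contributes $\lambda(u,t)=\sum_{u<m\le t}d(m,t)$ to this sum.
Hence
\begin{equation}
  D(Z)=\sum_{1\le m\le t\le n}d(m,t)\,\ind\{Z\cap[m,t]=\varnothing\}.
  \label{eq:rent}
\end{equation}

Put $R=R_{j-1}$, $\varepsilon=1/(e^R-1)$, and $P_m=v(0,m-1]$. The virtual
process has a single counter $X$, initially zero, and $h(m)$ is its
increase since the beginning of step $m$. Step $t$ processes the pairs
$(m,t)$ for $m=1,\ldots,t$. If $h(m)\ge1$, the pair is skipped. Otherwise,
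if $P_m=0$, the counter is raised to make $h(m)=1$, using no virtual time.
In the remaining case the counter rises at speed
\begin{equation}
   \frac{dX}{d\tau}=\frac{R\,(h(m)+\varepsilon)}{P_m}
   \label{eq:fixedspeed}
\end{equation}
until $h(m)=1$ or the pair has used $d(m,t)$ units of virtual time. Sample
$\Theta$ uniformly from $(0,1]$. The counter rings at the values in
$\Theta+\mathbb Z$, and $Z$ is the set of steps in which it rings.

\begin{lemma}
\label{lem:fixedtime}
The total virtual time $L$ of this process is at most $F_j(0,n)$.
\end{lemma}

\begin{proof}
Unrolling~\eqref{eq:dp} gives a set $Z^*$ with
$F_j(0,n)=D(Z^*)+\sum_{p\in Z^*}P_p$. By~\eqref{eq:rent}, the pairs $(m,t)$
with $Z^*\cap[m,t]=\varnothing$ use time at most $D(Z^*)$.

Fix $p\in Z^*$. While time is spent on a pair with $m\le p\le t$, we have
$h(p)\le h(m)<1$ and $0<P_m\le P_p$. Thus $\ln(h(p)+\varepsilon)$ grows at
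rate at least $R/P_p$. It can grow by at most $\ln(1+1/\varepsilon)=R$
before $h(p)$ reaches one. These pairs therefore use time at most $P_p$.
\end{proof}

\begin{theorem}[Fixed-weight upper bound]
\label{thm:fixed}
Algorithm $\Nest_k$ satisfies $\E[\ALG]\le R_k\OPT+(k-R_k)W$.
\end{theorem}

\begin{proof}
We prove by induction that the expected overhead of $\Nest_j$ is at most
$R_jF_j(0,n)+(j-1)W$ on every input. The theorem then follows
from~\eqref{eq:optfixed}. The case $j=1$ is an equality. For $j\ge2$, write
$h$ for the height $h(m)$ of the pair being processed.

A ring during pair $(m,t)$ causes a full merge with overhead
$P_m+v(m-1,t-1]$. By~\eqref{eq:fixedspeed}, the terms $P_m$ have expected
sum $\int_0^LR(h+\varepsilon)\,d\tau$. At such a ring $h(m)\le1$, and the
preceding ring, if any, occurred at a counter value smaller by one. That
ring therefore occurred before step $m$. Hence the intervals $[m,t]$ of
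different rings are disjoint, and the terms $v(m-1,t-1]$ sum to at most
$W$.

Conditional on $Z$, induction bounds the expected overhead of the copies of
$\Nest_{j-1}$ by $R\,D(Z)+(j-2)W$. The probability that
$Z\cap[m,t]=\varnothing$ is $\max\{0,1-h(m)\}$, evaluated at the end of step
$t$. It is zero if pair $(m,t)$ used less than $d(m,t)$ time. Otherwise it
is at most $1-h$ at every instant spent on that pair.
By~\eqref{eq:rent}, $\E[D(Z)]\le\int_0^L(1-h)\,d\tau$.

The two rates add up to a constant:
\[
  R(h+\varepsilon)+R(1-h)=R(1+\varepsilon)=\frac{R}{1-e^{-R}}=R_j.
\]
The expected overhead is thus at most $R_jL+(j-1)W$, and
Lemma~\ref{lem:fixedtime} completes the induction.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

\subsection{Nested random blocks}

Fix $0<\delta\le1/4$. We define random sequences of items, called
\emph{blocks}. Each block has a type $j$ and a \emph{charge} $p>0$. A block
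of type $0$ is a single item of weight zero, called a \emph{leaf}. A block
of type $j\ge1$ also has a head weight $w$ with $0<w\le\delta p$. It
consists of a \emph{head} item of weight $w$, followed by a \emph{body} of
$N=\min\{G,M\}$ child blocks. Here $M=\lceil p/(\delta w)\rceil$, and $G$
is geometric on $\{1,2,\ldots\}$ with mean $p/w$. Child $a$ has type $j-1$
and charge $w$. If $j\ge2$, its head weight is $w_a=\delta^{M+1-a}w$. All
random choices are independent.

The input is one block of type $k$ with charge $1/\delta$ and head weight
$1$, presented one item per step. This distribution has finite support.

The body of a block with head weight $w$ weighs at most $2\delta w$. This is
clear for type $1$. For higher types, induction shows that the first $a$
children together weigh at most
\begin{equation}
  (1+2\delta)\frac{w_a}{1-\delta}\le2w_a\le2\delta w.
  \label{eq:weights}
\end{equation}
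In particular, $W\le3/2$.

\begin{lemma}[Online cost]
\label{lem:online}
Every deterministic online algorithm has expected cost at least
$(1-e^{-1/\delta})^k/\delta$ on this input.
\end{lemma}

\begin{proof}
Define the \emph{value} of a set of leaves as the sum of their charges. We
have $\E[N]=(p/w)\bigl(1-(1-w/p)^M\bigr)$, which lies between
$(1-e^{-1/\delta})p/w$ and $p/w$. By induction, the leaves of a block of
type $j$ and charge $p$ have expected value between
$(1-e^{-1/\delta})^jp$ and $p$.

Condition on the items through step $t$, including their positions in the
nesting. For any block of charge $p$ that contains step $t$, we claim that
its leaves at steps $t$ and later have expected value at most $p$. If step
$t$ is the first item of the block, this is the bound just proved.
Otherwise the current child contributes at most $w$, by induction on the
type. Since $G$ is memoryless, the expected number of later children is at
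most $p/w-1$, and each contributes at most $w$. The claim follows.

Say that a child block is \emph{paid} at the first of its steps, if any, at
which the algorithm builds a component containing its parent's head. That
head contributes the block's charge to the cost of the step. Different paid
blocks correspond to different pairs of a step and an item. Hence $\ALG$ is
at least the total charge of the paid blocks.

When a leaf arrives, it and the heads of its $k$ enclosing blocks are $k+1$
items, so two of them share a component. Let $x$ be the earlier of the two.
The later one lies in the child of $x$'s block that contains the leaf, and
the component was built no earlier than its arrival. That child has thus
been paid by the leaf's step.

The total value of all leaves is therefore at most the sum, over paid
blocks, of the value of their leaves from the payment step onward. Payment
at step $t$ is determined by the history through $t$. By the claim, the
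expectation of this sum is at most the expected total charge of the paid
blocks, and hence at most $\E[\ALG]$.
\end{proof}

\begin{lemma}[Offline cost]
\label{lem:offline}
We have $\E[\OPT]\le1+\alpha_k/\delta$, where $\alpha_1=1+4\delta$ and
\[
 \alpha_{j+1}=\alpha_j\bigl(1-e^{-1/\alpha_j}\bigr)+(\alpha_j+2j+4)\delta.
\]
For fixed $k$, $\alpha_k\to1/R_k$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We give two ways to serve the body of a block $Q$ of type $j$, charge $p$,
and head weight $w$, with children $Q_1,\ldots,Q_N$.

The \emph{spare} schedule uses $j$ components for the body alone. At the
first item of each child, it merges all body items so far, at cost at most
$2\delta w$. It then serves that child's body by the spare schedule with
$j-1$ further components. A leaf has an empty body. By induction, the cost
$S(Q)$ satisfies
\[
  \E[S(Q)]\le(p/w)\bigl(2\delta w+2(j-1)\delta w\bigr)=2j\delta p.
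\]

The \emph{tight} schedule, for $j\ge1$, starts with the head in a
\emph{base} component of weight at most $(1+2\delta)w$. It uses $j$
components including the base. For each child $Q_a$ it has two options.
\begin{itemize}
\item At the first item of $Q_a$, merge the base with all body items so
far, at cost at most $(1+4\delta)w$. Then serve the body of $Q_a$ by the
spare schedule.
\item If $j\ge2$, merge the head of $Q_a$ with the earlier body items
outside the base. By~\eqref{eq:weights}, the result weighs at most
$(1+2\delta)w_a\le2\delta w$. Use it as the base of the tight schedule for
$Q_a$.
\end{itemize}
Define $T(Q)=\infty$ for a leaf, and otherwise
\[
  T(Q)=\sum_{a=1}^N\bigl(4\delta w+S(Q_a)+\min\{w,T(Q_a)\}\bigr).
\]
If the second option is taken exactly when $T(Q_a)<w$, the tight schedule
costs at most $T(Q)$.

We show that $\E[T(Q)\mid N]\le\alpha_jwN$ for type $j$. This is clear for
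$j=1$. Suppose it holds for type $j$. The variable $wN/p$ is stochastically
dominated by $\delta+Y$, where $Y$ is exponential with mean one. Jensen's
inequality, applied conditionally on $N$, gives
\[
 \E[\min\{1,T(Q)/p\}]\le\E[\min\{1,\alpha_jwN/p\}]
 \le\alpha_j\delta+\alpha_j\bigl(1-e^{-1/\alpha_j}\bigr).
\]
The charge $p$ of a child is its parent's head weight. Adding
$4\delta+2j\delta$ for the other two terms therefore proves the assertion
for type $j+1$.

For the whole input, build the first head at cost one and use the tight
schedule. The limit follows by continuity from~\eqref{eq:R}.
\end{proof}

\subsection{Optimal ratios}

\begin{theorem}[Lower bound]
\label{thm:lower}
Suppose a randomized online algorithm satisfies
$\E[\ALG]\le R\OPT+\beta(W+1)$ on every fixed-weight input, where
$R,\beta\ge0$ may depend on $k$. Then $R\ge R_k$.
\end{theorem}

\begin{proof}
Average the guarantee over the random input. Lemma~\ref{lem:online} holds
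for each fixed seed, so Lemma~\ref{lem:offline} and $W\le3/2$ give
\[
  (1-e^{-1/\delta})^k\le R(\delta+\alpha_k)+\tfrac52\beta\delta.
\]
Letting $\delta\to0$ yields $1\le R/R_k$.
\end{proof}

\begin{corollary}
\label{cor:optimal}
The optimal randomized competitive ratio of $k$-component dynamization is
$\Theta(\log k)$ in the fixed-weight, decreasing-weight, LSM, and general
variants. For fixed weights, with an additive multiple of $W$ allowed, the
optimal coefficient of $\OPT$ is exactly $R_k=\ln k+\ln\ln k+o(1)$.
\end{corollary}

\begin{proof}
In view of Theorems~\ref{thm:general}, \ref{thm:fixed},
and~\ref{thm:lower}, only the growth of $R_k$ remains. It is stated
in~\cite{ct}, and we include a derivation. Since
$R_{k+1}-R_k=R_k/(e^{R_k}-1)$, the sequence increases to infinity and its
increments tend to zero. For $\phi(x)=e^x/x$, the mean value theorem gives
$\phi(R_{k+1})-\phi(R_k)\to1$. Thus $e^{R_k}/R_k=(1+o(1))k$. Taking
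logarithms gives first $R_k\sim\ln k$ and then the stated expansion.
\end{proof}

For fixed weights, both algorithms and the offline schedules of
Lemma~\ref{lem:offline} are newest-first. The corollary therefore also
holds in the stack model of~\cite{msyy}, where the question was posed.

\section{Relation to Covering with Maximum Delay}
\label{sec:relation}

Three features of our upper bounds come from~\cite{lrl}. Actual purchases
never change the virtual heights. The running time of the virtual process
is charged to the optimum, in the general case through subadditivity rather
than a quadrangle inequality. The thresholds are sampled once, so expected
cost can be integrated along a fixed trajectory. Moreover, the factor
$R_{j+1}/R_j$ is their expression $1/(1-e^{-1/\rho})$ at $\rho=1/R_j$. This
is the price of a full merge relative to a rent that the recursive
algorithm multiplies by $R_j$.

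Their services have no effect on later prices. Here a merge at one level
changes the price at every lower level, and a stored component occupies one
of only $k$ places. The grades make each possible price a deterministic
function of its start, up to a constant factor. The chain coordinates the
levels. Lemma~\ref{lem:rank} then avoids a factor $k$ in the charge to the
optimum, and Lemma~\ref{lem:propagation} avoids a factor $k$ in the expected
cost.

\section{Concluding Remarks}

Randomization reduces the competitive ratio of $k$-component dynamization
from $k$ to $\Theta(\log k)$, even for subadditive and decreasing build
costs. Two questions about constants remain. For fixed weights, can the
term $(k-R_k)W$ be removed, so that the strict ratio is exactly $R_k$? For
general costs, is the ratio $(1+o(1))\ln k$, or does subadditivity force a
larger leading constant?

\end{document}
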